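# A short proof of the Reidemeister theorem for triple-crossing diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Hoste and Palmer found five moves on triple-crossing link diagrams and determined exactly when two diagrams are related by them. We give a short proof of their theorem for all links. The left push-offs of the Seifert circles turn an ordinary diagram into a triple-crossing diagram, and one local computation shows that its class under the moves is a link invariant. Apart from elementary facts, we use only the classical Reidemeister theorem.

## 1. Introduction

Diagrams lie on $S^2$ and are taken up to isotopy of $S^2$. A *3-diagram* is a link diagram whose crossings are all triple points, each with a top, a middle and a bottom strand. Its faces can be coloured black and white in checkerboard fashion. Directing every edge so that black is on its left gives a *natural orientation*.

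Every link is the split union of its maximal nonsplit sublinks. For oriented links, write $L\approx L'$ if $L'$ is isotopic to $L$ with some of these sublinks reversed.

Write $D\sim D'$ if two unoriented 3-diagrams are related by 1-moves, 2-moves, basepoint moves, band moves and trivial pass moves. These are defined in §2. Write $[D]$ for the class of $D$.

**Theorem** (Adams–Hoste–Palmer [2, Theorem 3]). *Let natural orientations of the 3-diagrams $D_1,D_2$ define the oriented links $L_1,L_2$. Then $D_1\sim D_2$ if and only if $L_1\approx L_2$.*

### Previous work

Adams [1] converts an ordinary diagram into a 3-diagram by "folding" along a *cover*, which is a family of disjoint circles passing through all the crossings. The proof in [2] works with all covers compatible with an orientation. It has four stages.

1. Such covers exist, by the theory of even states (Theorem 6 there).
2. Any two such covers of one diagram are related by surgeries, trivial circles and changes of basepoint (Lemma 8).
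3. Polyak's generating Reidemeister moves [4] lift to diagrams with covers (Theorem 9). Each move needs its own preparation of the cover. The second move needs a parity argument and a division into cases by connectivity.
4. Each lifted move is translated into moves on 3-diagrams, and every 3-diagram is shown to be equivalent to a folded one (§5).

To my knowledge this is the only proof in the literature. Jabłonowski and Trojanowski [3] later shortened the list of moves, but they deduce the sufficiency of their list from [2].

### What is new

The contribution of this paper is the proof. It uses a single cover, defined by an explicit local rule that also makes sense when triple points are present.

- Stage 1 becomes a definition.
- Stages 2 and 3 disappear. Arbitrary covers are never compared, and no cover is carried along a sequence of Reidemeister moves.
- One computation, Lemma 2, handles all three types of Reidemeister move and the resolution of triple points.

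The idea of folding comes from [1]. Lemma 1 and the picture of a circle around a triangle come from [2]. Lemma 3 is due to Polyak [4]. All three lemmas are proved here in full.

## 2. The moves

Number the half-edges at a triple point $1,\dots,6$ cyclically, with $3$ and $6$ on the bottom strand. To *open* the crossing is to replace it by the three disjoint arcs 1–2, 3–6, 4–5.

```
   1  6  5           1   6   5
    \ | /             \  |  /
      *       ->       ) | (
    / | \             /  |  \
   2  3  4           2   3   4
```

Write $E_p$ for the diagram $E$ opened at $p$, and $E_{p,q}$ for $E$ opened at $p$ and $q$.

A *top circle* is a component that is the top strand whenever it passes through a crossing. Top circles are therefore embedded and pairwise disjoint. A top circle is *free* if it passes through no crossing.

Take a rectangle that avoids the crossings and meets the diagram in exactly two opposite sides, both on top circles. A *saddle* replaces these sides by the other two. On the sphere, a saddle either merges two circles into one or is the inverse of such a merge.

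Each of the five moves may be made in either direction.

- **1-move.** If half-edges 1 and 2 of a crossing are joined by an edge bounding an empty monogon, open the crossing and erase the small circle this creates. In reverse, one makes a curl in a strand and slides it over a neighbouring strand.
- **2-move.** Given three parallel arcs, make a second Reidemeister move on the outer two, with both new crossings beneath the central arc.
- **Basepoint move.** If $p$ and $q$ are crossings on one top circle of a 3-diagram $E$, replace $E_p$ by $E_q$.
- **Band move.** If $p$ and $q$ are crossings on different top circles of $E$, and a saddle merging these circles gives $E'$, replace $E_{p,q}$ by $E'_p$.
- **Trivial pass move.** Replace an arc without crossings by an embedded arc with the same ends whose interior misses the diagram.

These are the moves of [2]. The trivial three-string tangles there are our opened crossings, and the over-arcs $\alpha,\beta$ there are what remains of our top circles after opening.

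Call an orientation *admissible* if the half-edges at each triple point are alternately incoming and outgoing. Natural orientations are admissible.

Let $\mathcal C$ be a family of top circles in a 3-diagram $E$. A *folding* of $(E,\mathcal C)$ is obtained by erasing the free circles of $\mathcal C$ and opening one crossing on each of its other circles.

**Lemma 1.**

(a) *All foldings of $(E,\mathcal C)$ lie in one class $[E,\mathcal C]$, and saddles on $\mathcal C$ do not change this class.*

(b) *An admissible orientation of $E$ induces an admissible orientation of each folding. The folding then represents the same oriented link as $E$ with the components $\mathcal C$ deleted.*

*Proof.* (a) Changing the crossing chosen on one circle is a basepoint move. Now let a saddle merge two circles, and fold all the other circles in a fixed way.

- If neither circle is free, suitable foldings before and after the saddle differ by a band move.
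- If exactly one is free, they differ by a trivial pass move, which reroutes one side of the rectangle around the free circle.
- If both are free, the foldings are equal.

(b) Opening joins incoming half-edges to outgoing ones, so the orientation persists. Suppose a circle $C$ is opened at a crossing where it uses half-edges 1 and 4. The resulting arc runs from 2 to 1, around $C$ to 4, and on to 5. It lies above everything it crosses. Lift it and lay it down directly from 2 to 5, over the bottom strand. This isotopy restores the middle strand and deletes $C$. Repeat for each circle. ∎

## 3. A canonical folding

A *mixed diagram* is an oriented link diagram whose crossings are double points or admissibly oriented triple points.

Given a mixed diagram $d$, draw a parallel copy of every edge just to its left, with the opposite direction. Treat components without crossings in the same way. Near a crossing, the copies end in the sectors between consecutive half-edges. Join them as follows.

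- A sector between an incoming and an outgoing half-edge contains two ends or none. If it contains two, join them inside the sector.
- A sector between two incoming, or two outgoing, half-edges contains one end. Such sectors occur only at double points, as an opposite pair. Join their two ends through the double point, passing over it.

Here is the rule at a double point, with the new curves dotted.

```
    : ^  :  ^
     : \ : /
      : \:/
       : X
      : /:\
     : / : \
    : /  :  \
```

The result is a family $S(d)$ of disjoint circles. For an ordinary diagram they are the left push-offs of the Seifert circles.

The union $d\cup S(d)$ is a 3-diagram in which these circles are top circles. Its orientation is admissible, because at each double point of $d$ the new strand enters between the two outgoing half-edges. So by Lemma 1(b):

**(A)** *Every oriented link has an admissibly oriented 3-diagram.*

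Define
$$\Phi(d)=[\,d\cup S(d),\ S(d)\,].$$
The circles $S(d)$ meet $d$ only at its double points. If there are none, all the circles are free and folding erases them. Hence:

**(B)** *If $d$ is an admissibly oriented 3-diagram, then $\Phi(d)=[d]$.*

We next show that $\Phi(d)$ depends only on the oriented link.

## 4. The local computation

Suppose a mixed diagram $d$ meets a disc $B$ in the curl, bigon or triangle of a Reidemeister move. Call this face $P$, and let $k\in\{1,2,3\}$ be its number of sides. To *collapse* $P$ is to remove the curl, to pull the two strands apart, or to shrink the triangle to a triple point, respectively.

Call $P$ *cyclic* if its sides form a directed cycle. There are $2k$ *legs* joining the vertices of $P$ to $\partial B$. Fix a direction around $P$. In their order along $\partial B$, the legs are alternately forward and backward continuations of the sides of $P$. So $P$ is cyclic exactly when the legs point alternately into and out of $B$.

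In particular, a cyclic triangle collapses to an admissible triple point, and perturbing an admissible triple point gives a cyclic triangle.

**Lemma 2.** *If $d'$ is obtained from $d$ by collapsing a cyclic face $P$, then $\Phi(d)=\Phi(d')$.*

*Proof.* **Step 1: cut the circles along $\partial B$.** Since the legs alternate, each arc of $\partial B\setminus d$ meets $S(d)$ in two points or none. Make a saddle along the segment between each such pair of points. This separates $S(d)$ into a family $S_0$ outside $B$ and a family inside $B$.

The rule defining $S$ is local. The same saddles therefore separate $S(d')$ into the same family $S_0$ and a family inside $B$. By Lemma 1(a), we may use these new families to compute $\Phi(d)$ and $\Phi(d')$. Erase all their free circles, and fold $S_0$ in the same way in both diagrams.

For $d'$, no circle is left inside $B$, because $d'$ has no double point there.

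For $d$, the remaining circles inside $B$ meet $d$ only at the vertices of $P$. They pass once through each vertex, by way of the two sectors adjacent to the corner of $P$. Each region of $B\setminus d$ across a side of $P$ is a disc with exactly two such sectors, and the other regions have none. So there is exactly one arc beside each side of $P$, and these arcs form a single circle $C$ circumscribed about $P$.

It remains to show that folding $C$ gives, up to moves, the picture of $d'$ in $B$.

**Step 2: fold $C$.** At each vertex of $P$, number the half-edges so that 2 and 3 bound the corner of $P$, with 3 on the bottom strand. Then 1 and 4 lie on $C$, and 5 and 6 are legs.

If $k=1$, then $C$ connects 4 to 1 and the curl connects 2 to 3. Opening the vertex gives the single arc $5,4,1,2,3,6$, with no crossing. This is the picture of $d'$.

If $k=2$ or $3$, let $e=vw$ be the side of $P$ on the uppermost strand of $d$ in $B$. Let $c$ be the arc of $C$ beside $e$. At both $v$ and $w$, half-edge 1 lies on $c$ and half-edge 2 lies on $e$.

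Fold $C$ by opening $v$. This turns the bigon between $c$ and $e$ into an empty monogon at $w$. A 1-move now opens $w$ and erases $c\cup e$.

```
 leg |  _c_  | leg         |   ___  |           |     |
   \ | /   \ | /        \  |  /   \ | /      \  |     |  /
     v       w      ->   ) | (      w    ->   ) |     | (
   / | \_e_/ | \        /  |  \___/ | \      /  |     |  \
  C  |   P   |  C          |        |           |     |
```

The net effect on $d$ is that the crossings $v,w$ disappear and the uppermost strand follows $C\setminus c$ in place of $e$. If $k=2$, no crossing remains in $B$. If $k=3$, the uppermost strand now passes over the third vertex of $P$, and this triple point is the only crossing in $B$. In both cases we have the picture of $d'$. ∎

Call a Reidemeister move *cyclic* if its curl, bigon or triangle is cyclic. The two triangles of a third move have the same legs, so one is cyclic exactly when the other is. The following fact concerns only ordinary diagrams, and its proof is recalled in the appendix.

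**Lemma 3** (Polyak [4, §2]). *Every oriented Reidemeister move is a composition of cyclic ones.*

## 5. Proof of the theorem

**$\Phi$ is an invariant of oriented links.** By Lemma 2, $\Phi$ is unchanged by cyclic first and second Reidemeister moves. It is unchanged by a cyclic third move, because both sides collapse to the same triple point. By Lemma 3 and Reidemeister's theorem [5], $\Phi$ takes the same value on all ordinary diagrams of an oriented link $L$. Call this value $\Phi(L)$.

Now let $D$ be an admissibly oriented 3-diagram of $L$. Perturb its triple points into triangles, one at a time. By Lemma 2 this does not change $\Phi$, so (B) gives
$$[D]=\Phi(L).\tag{$*$}$$

**Suppose $L_1\approx L_2$.** By (A), each maximal nonsplit sublink of $L_1$ has an admissibly oriented 3-diagram. Draw these diagrams in disjoint discs, and call their union $D$. Reversing the orientation in some of the discs keeps it admissible. So $D$ has one admissible orientation representing $L_1$ and another representing $L_2$. By $(*)$,
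$$[D_1]=\Phi(L_1)=[D]=\Phi(L_2)=[D_2].$$

**Suppose $D_1\sim D_2$.** In an admissible orientation, the direction of one half-edge at a crossing determines all six. So two admissible orientations of a 3-diagram agree or are opposite on each connected piece. Each piece represents a union of maximal nonsplit sublinks. Hence all admissible orientations of a 3-diagram give the same link up to $\approx$.

It is therefore enough to find, for each move, admissible orientations of its two sides that represent the same oriented link.

- A 1-move or 2-move is an isotopy of arcs over a disc. A checkerboard colouring outside the disc extends over either picture inside it. Use the resulting natural orientations.
- A trivial pass move lifts an arc over the diagram and lays it down again. It changes no crossing, so it preserves admissibility.
- For a basepoint move, orient $E$ naturally and apply Lemma 1(b) to $E_p$ and $E_q$.
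- For a band move, colour $E$, and colour $E'$ by changing the colour of the saddle's rectangle. The two natural orientations agree away from the rectangle. By Lemma 1(b), both $E_{p,q}$ and $E'_p$ represent $E$ with its two top circles deleted.

This proves the theorem. ∎

**Corollary** ([2, Corollaries 4 and 5]). *Two 3-diagrams of nonsplit links are related by 1-moves, 2-moves, basepoint moves and band moves if and only if their natural orientations define the same oriented link up to complete reversal. For knots, this says that they define the same unoriented knot.*

*Proof.* Every diagram of a nonsplit link is connected. Its vertices have even degree, so it stays connected when an arc without crossings is removed. In a trivial pass move, the rest of the diagram therefore lies on one side of the circle formed by the old and new arcs. The move is an isotopy across the other side. Now apply the theorem. ∎

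**Remark.** The proof that the moves suffice never uses the 2-move. It also needs only one handedness of the curl in the 1-move, since opening $w$ in place of $v$ in Lemma 2 gives the other handedness. That the list of moves can be shortened was already shown in [3].

## Appendix: proof of Lemma 3

We follow the method of [4]. First moves are always cyclic.

**Third moves.** A noncyclic triangle has a source vertex and a sink vertex. The sides opposite them lie on different strands, so one of these strands, $z$, is not the middle strand. Reversing all orientations preserves cyclicity, so we may assume $z$ is opposite the source.

Take the other two strands as positively directed coordinate axes, with half-axes $E,N,W,S$. Name the axes so that $z$ crosses $E$ and then $N$. Record $z$ by the half-axes it crosses. The required move is $EN\to SW$, and it factors as
$$EN\ \to\ ENWW\ \to\ EESW\ \to\ SW.$$

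1. The first step is a second move. The strand $z$ crosses $W$ near the origin and returns farther out, while the axis runs inward.
2. The next step is a third move on the triangle with vertices $0\to N\to W\to 0$.
3. The last step removes the bigon $EE$, along which $z$ runs inward and the axis runs outward.

All three steps are cyclic. They are valid moves because $z$ lies over both axes or under both.

**Second moves.** A noncyclic second move pushes a strand $a$ over a neighbouring strand $b$ that runs in the same direction. First make a curl in $a$ on the side facing $b$. The tip of the curl runs opposite to $b$, so a cyclic second move pushes it over $b$. Carry the crossing of the curl over $b$ by a third move, which has just been treated. Finally, remove the curl. ∎
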